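\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{{\bf 1}}
\newcommand{\conn}[1]{\stackrel{#1}{\longleftrightarrow}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lem}[thm]{Lemma}

\title{Random clusters and monotone densities\\ in the Villain and XY models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dub\'edat and Falconet showed that in the Villain, XY and related O($2$) models, $\langle\cos\theta_x\rangle$ and $\langle\cos2\theta_x\rangle$ are comparable to connection probabilities for random clusters. We give a short proof, which treats both observables together and requires no local estimate. It also shows that the ratios always lie between $2/\pi$ and $1$, whatever the graph and the temperature.
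\end{abstract}

\section{Introduction}

The XY and Villain models describe interacting spins $e^{i\theta_x}$ on the unit circle. In the plane, they are the basic examples of the Berezinskii-Kosterlitz-Thouless transition \cite{Ber,KT,FS}. The Villain weight is a heat kernel, so its spins can be interpolated along the edges by Brownian bridges, as Lupu did for the Gaussian free field \cite{Lupu}. The result is a continuous field on the cable system of the graph.

\medskip

For Ising spins, the Edwards-Sokal coupling \cite{ES} turns correlations into connection probabilities. Dub\'edat and Falconet \cite[Theorem 4.5]{DF} found a counterpart for spins on the circle: $\langle\cos\theta_x\rangle$ is comparable to the probability that $x$ is joined to the boundary in one bond configuration, and $\langle\cos2\theta_x\rangle$ to the probability that it is joined to the boundary in each of two correlated configurations. Their upper bounds come from cluster reflections, whose invariance is checked case by case for pairs of bonds. Their lower bounds come from resampling near $x$ conditionally on the connection, and the constant depends on the weight and on the degree of $x$.

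Our aim is a simpler proof of this result, for the same clusters (Theorem \ref{thm:main} below). It rests on one identity, Lemma \ref{lem:signs}, which holds for a range of choices of coordinate axes in spin space. For $k=1,2$, one choice of axes shows that the connection probability is exactly $\langle\sgn\cos k\theta_x\rangle$. Rotating the axes shows that the density of $k\theta_x$ is non-increasing on $[0,\pi]$. The theorem is then Chebyshev's integral inequality, and the constant is $2/\pi$.

\medskip

Several ingredients are known. Clusters attached to a reflection are due to Wolff \cite{Wolff}. Chayes \cite{Chayes} studied them by conditioning on the moduli of the two coordinates of the spins, and used the FKG property to relate magnetization and percolation in the XY model. The four-term expansion \eqref{eq:expansion} is the random cluster expansion of the Ashkin-Teller model, as in Chayes and Machta \cite{CM} and Pfister and Velenik \cite[Equation (3.22)]{PV}. The monotonicity of the density of $\theta_x$, and the idea of proving it with clusters for a well-chosen reflection, are due to Cohen-Alloro and Peled \cite[Theorem 1.3]{CP}; see also \cite[Lemma 2.4]{AFS}. What we add is the monotonicity for $2\theta_x$, and the observation that monotonicity replaces the local estimates. All of these ingredients are proved below in the form in which we use them.

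For related uses of these representations, we refer to \cite{AGS} on O($N$) models on cable systems, to \cite{Yuan} on generalized XY models, and to \cite{DL} on the disordered XY model.

\medskip

Section 2 sets up the models. The clusters are constructed in Section 3, and the bounds are proved in Section 4. Section 5 contains some extensions and a question.

\section{O($2$) models and cable systems}

\paragraph{The models.} Let $\mc G=(V,E)$ be a finite connected graph with a non-empty boundary $\partial\subset V$. The spins $u_y=e^{i\theta_y}$ belong to the unit circle $\U$, are equal to $1$ on $\partial$, and have law
$$
\P(du)\propto\prod_{(yz)\in E}w(u_y,u_z)\prod_{y\notin\partial}d\theta_y,\qquad w(u_y,u_z)=\rho(\cos(\theta_y-\theta_z)),
$$
where $\rho:[-1,1]\to(0,\infty)$ is continuous. We write $\langle\cdot\rangle$ for the expectation. As in \cite{DF}, we consider two kinds of weights.
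\begin{itemize}
\item[(a)] The function $\rho$ is increasing and strictly convex. (Continuity and monotonicity are standing assumptions in \cite[Section 4]{DF}.) This includes the XY model, $\rho(s)=e^{\beta s}$ with $\beta>0$.
\item[(b)] The Villain weight: for some $t>0$, $w$ is the transition density of Brownian motion on $\U$,
$$
p_t(u_y,u_z)=\frac1{\sqrt{2\pi t}}\sum_{n\in\Z}e^{-(\theta_y-\theta_z+2\pi n)^2/2t}.
$$
\end{itemize}

\paragraph{Cable systems.} In case (b), view each edge $(yz)$ as a segment of length $t$. Given the spins, run independent $\U$-valued Brownian bridges along these segments, from $u_y$ to $u_z$. This defines the extended Villain model on the cable system.

\paragraph{Coordinates.} Given an angle $\alpha$, we use the orthonormal coordinates
$$
X^1(e^{i\theta})=\sin(\alpha-\theta),\qquad X^2(e^{i\theta})=\cos(\alpha-\theta).
$$
Let $R_j$ be the reflection that changes the sign of $X^j$ and preserves the other coordinate. Set $\sigma^j_y=\sgn X^j(u_y)$, with $\sgn0=1$. For an edge $(yz)$, which we omit from the notation, put
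$$
s_j=X^j(u_y)X^j(u_z),\qquad a_j=|s_j|,\qquad \eta_j=\ind_{\sigma_y^j=\sigma_z^j}.
$$
Then $w(u_y,u_z)=\rho(s_1+s_2)$, where $s_j=a_j$ if $\eta_j=1$ and $s_j=-a_j$ if $\eta_j=0$. By Cauchy-Schwarz, $a_1+a_2\le1$.

\section{Random clusters}

\paragraph{Expansion of the weight.} Let $h(s)=\rho(s)+\rho(-s)$. Evaluating both sides at the four values of $(\eta_1,\eta_2)$ shows that
\begin{equation}\label{eq:expansion}
\rho(s_1+s_2)=W_{00}+W_{10}\,\eta_1+W_{01}\,\eta_2+W_{11}\,\eta_1\eta_2,
\end{equation}
where
\begin{align*}
W_{00}&=\rho(-a_1-a_2), & W_{10}&=\rho(a_1-a_2)-\rho(-a_1-a_2),\\
W_{11}&=h(a_1+a_2)-h(a_1-a_2), & W_{01}&=\rho(a_2-a_1)-\rho(-a_1-a_2).
\end{align*}
Given the spins, we choose one of the four terms on each edge, independently. That is, we sample a pair of bonds $(e^1_{yz},e^2_{yz})\in\{0,1\}^2$ with
\begin{equation}\label{eq:bonds}
\P_\alpha\big(e^1_{yz}=m,\ e^2_{yz}=n\mid u\big)=\frac{W_{mn}\,\eta_1^m\eta_2^n}{w(u_y,u_z)}\qquad(0^0=1).
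\end{equation}
A bond equal to $1$ is called open, and $\P_\alpha$ denotes the joint law of spins and bonds. Its spin marginal does not depend on $\alpha$. The first lemma justifies this definition.

\begin{Lem}\label{lem:bonds}
For every $\alpha$, in cases (a) and (b), \eqref{eq:bonds} is a probability distribution. In case (b), $\P_\alpha$ is the law obtained from the extended Villain model by opening $e^j_{yz}$ exactly when $X^j$ has no zero on the segment $[yz]$.
\end{Lem}

\begin{proof}
The four numbers add up to $1$ by \eqref{eq:expansion}. In case (a), $W_{00},W_{10},W_{01}\ge0$ because $\rho$ is positive and increasing. The function $h$ is even and convex, hence increasing on $[0,1]$, so $W_{11}\ge0$ as well.

In case (b), fix $u_y$ and write $v=u_z$. Let $\mu_v$ be the law of the bridge from $u_y$ to $v$, multiplied by $p_t(u_y,v)$. Its total mass is $\rho(s_1+s_2)$. Let $Z_j$ be the event that $X^j$ vanishes somewhere along the path. If $s_j\le0$, then $Z_j$ is certain. If $s_j>0$, apply $R_j$ to the path after the first zero of $X^j$. By the reflection principle, this maps the restriction of $\mu_v$ to $Z_j$ onto $\mu_{R_jv}$. (Up to a time $r<t$, $\mu_v$ has density $p_{t-r}(B_r,v)$ with respect to Brownian motion $B$. The reflection preserves the law of $B$, and $p_{t-r}(R_jB_r,v)=p_{t-r}(B_r,R_jv)$. Now let $r\uparrow t$.)

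This reflection changes neither $|X^1|$ nor $|X^2|$, so it preserves both $Z_1$ and $Z_2$. Thus imposing $Z_j$ amounts to replacing $s_j$ with $-a_j$:
\begin{align*}
\mu_v(Z_1)&=\rho(-a_1+s_2)=W_{00}+W_{01}\eta_2,\\
\mu_v(Z_2)&=\rho(s_1-a_2)=W_{00}+W_{10}\eta_1,\\
\mu_v(Z_1\cap Z_2)&=\rho(-a_1-a_2)=W_{00}.
\end{align*}
By subtraction, the four terms of \eqref{eq:expansion} are the masses of $Z_1\cap Z_2$, $Z_1^c\cap Z_2$, $Z_1\cap Z_2^c$ and $Z_1^c\cap Z_2^c$. In particular they are non-negative. The bridges are independent given the spins, so the two constructions agree.
\end{proof}

\paragraph{The clusters.} Let $C$ denote the clusters of $e^1$ under $\P_{\pi/2}$; here $X^1$ vanishes at $\pm i$. Let $C_1,C_2$ denote the clusters of $e^1,e^2$ under $\P_{\pi/4}$; here $X^1$ vanishes at $\pm\xi$ and $X^2$ at $\pm\bar\xi$, where $\xi=e^{i\pi/4}$. These are the clusters of \cite{DF}. Indeed, \eqref{eq:bonds} gives the probabilities prescribed there:
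\begin{align*}
\P_\alpha(e^j_{yz}=1\mid u)&=\Big(1-\frac{w(R_ju_y,u_z)}{w(u_y,u_z)}\Big)\eta_j,\\
\P_\alpha(e^1_{yz}=e^2_{yz}=1\mid u)&=\Big(1-\frac{w(R_1u_y,u_z)+w(R_2u_y,u_z)-w(-u_y,u_z)}{w(u_y,u_z)}\Big)\eta_1\eta_2.
\end{align*}

\paragraph{Signs and connections.} Fix a vertex $x\notin\partial$ and $k\in\{1,2\}$, and set $\phi=k\theta_x\in\R/2\pi\Z$. Let $A_k$ be the event that, for each $j\le k$, some path of open $e^j$-bonds joins $x$ to $\partial$.

\begin{Lem}\label{lem:signs}
For every $\gamma\in(0,\pi)$ and every bounded measurable function $F$,
\begin{equation}\label{eq:signs}
\big\langle F(\cos(\gamma-\phi))\,\sgn\sin(\gamma-\phi)\big\rangle=\E_{\gamma/k}\big[F(\cos(\gamma-\phi))\,\ind_{A_k}\big].
\end{equation}
\end{Lem}

This is the Edwards-Sokal argument, applied conditionally on the moduli of the coordinates.

\begin{proof}
Take $\alpha=\gamma/k$. The joint density of spins and bonds is proportional to
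$$
\prod_{(yz)\in E}W_{e^1e^2}\,\eta_1^{e^1}\eta_2^{e^2}.
$$
Let $\mc F$ be generated by the bonds and all the moduli $|X^j(u_y)|$. The factors $W$ are $\mc F$-measurable. The other factors multiply to the indicator that $\sigma^1$ is constant on $e^1$-clusters and $\sigma^2$ is constant on $e^2$-clusters. Under the uniform measure on $\U$, the two signs are fair, independent, and independent of the moduli. So, given $\mc F$, the fields $\sigma^1$ and $\sigma^2$ are independent, and $\sigma^j$ is a fair sign on each $e^j$-cluster that misses $\partial$. Since $0<\alpha<\pi/k$, we have $\sigma^j=1$ on $\partial$ for $j\le k$. Hence
$$
\E_\alpha[\sigma^1_x\mid\mc F,\sigma^2]=\ind_{A_1}\quad\text{if }k=1,\qquad\qquad
\E_\alpha[\sigma^1_x\sigma^2_x\mid\mc F]=\ind_{A_2}\quad\text{if }k=2.
$$
Write $X^j$ for $X^j(u_x)$. If $k=1$, then $\sin(\gamma-\phi)=X^1$ has sign $\sigma_x^1$, and $\cos(\gamma-\phi)=X^2$ is determined by $\mc F$ and $\sigma^2$. If $k=2$, then $\sin(\gamma-\phi)=2X^1X^2$ a.s.\ has sign $\sigma^1_x\sigma^2_x$, and $\cos(\gamma-\phi)=(X^2)^2-(X^1)^2$ is determined by $\mc F$. In both cases, multiply by $F(\cos(\gamma-\phi))$ and take expectations.
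\end{proof}

\section{Two-sided bounds}

Let $f$ be the density of $\phi=k\theta_x$ on $\R/2\pi\Z$. It is continuous because $w$ is, and it is even by the symmetry $u\mapsto\bar u$.

\begin{Prop}\label{prop:monotone}
The density $f$ is non-increasing on $[0,\pi]$.
\end{Prop}

\begin{proof}
The left-hand side of \eqref{eq:signs} equals
$$
\int_0^\pi F(\cos s)\,\big(f(\gamma-s)-f(\gamma+s)\big)\,ds,
$$
and the right-hand side is non-negative whenever $F\ge0$. Therefore $f(\gamma-s)\ge f(\gamma+s)$ for all $\gamma,s\in(0,\pi)$. Any two distinct points of $[0,\pi]$ are of the form $\gamma\pm s$.
\end{proof}

We arrive at the theorem of Dub\'edat and Falconet, with $\delta=2/\pi$.

\begin{thm}\label{thm:main}
Let $w$ be the Villain weight, or $\rho(\cos(\theta_y-\theta_z))$ with $\rho$ increasing and strictly convex (for instance the XY weight). Then the clusters $C$ and $(C_1,C_2)$ satisfy, at every vertex $x$,
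$$
\frac2\pi\le\frac{\langle\cos\theta_x\rangle}{\P_{\pi/2}(x\conn{C}\partial)}\le1,\qquad\qquad
\frac2\pi\le\frac{\langle\cos2\theta_x\rangle}{\P_{\pi/4}(x\conn{C_1}\partial,\ x\conn{C_2}\partial)}\le1.
$$
For the Villain weight, the joint law of spins and bonds is the one induced by the cable system, with $C$, $C_1$ and $C_2$ given by the paths that avoid $\{\pm i\}$, $\{\pm\xi\}$ and $\{\pm\bar\xi\}$ respectively.
\end{thm}

\begin{proof}
The last assertion is in Lemma \ref{lem:bonds}. For $x\in\partial$ both ratios equal $1$, so let $x\notin\partial$. By Proposition \ref{prop:monotone},
$$
g(s)=f(\tfrac\pi2-s)-f(\tfrac\pi2+s)
$$
is non-negative and non-decreasing on $[0,\frac\pi2]$. By \eqref{eq:signs} with $\gamma=\frac\pi2$ and $F=1$, and since $f$ is even,
$$
\P_{\pi/(2k)}(A_k)=\langle\sgn\cos\phi\rangle=2\int_0^{\pi/2}g(s)\,ds,\qquad\quad
\langle\cos\phi\rangle=2\int_0^{\pi/2}g(s)\sin s\,ds.
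$$
The upper bound follows from $\sin s\le1$. For the lower bound, note that $\sin$ is increasing on $[0,\frac\pi2]$ with average $\frac2\pi$. Taking $s_0=\arcsin\frac2\pi$, we get
$$
\int_0^{\pi/2}g(s)\big(\sin s-\tfrac2\pi\big)\,ds=\int_0^{\pi/2}\big(g(s)-g(s_0)\big)(\sin s-\sin s_0)\,ds\ge0.
$$

It remains to see that the denominators are not zero. With positive probability, all angles lie in $(-\frac\pi4,\frac\pi4)$, and then $s_j>0$ on every edge for $j\le k$. Given such spins, each edge has positive probability that $e^j$ is open for all $j\le k$. In case (a), this holds because $\rho$ is strictly increasing and $h$ is strictly increasing on $[0,1]$. In case (b), it holds because the bridge can stay in that arc. As $\mc G$ is connected, $\P_{\pi/(2k)}(A_k)>0$.
\end{proof}

\paragraph{Remark.} The proof is unchanged if the weight varies from edge to edge. In the Villain model, the segments may thus have arbitrary lengths, so the lower bound on the lengths in \cite[Propositions 3.2 and 3.3]{DF} is not needed. By subdividing an edge, $x$ may also be any point of the cable system.

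\section{Extensions and a question}

\paragraph{Weaker assumptions.} The inequalities
\begin{equation}\label{eq:ineq}
\tfrac2\pi\,\P_{\pi/(2k)}(A_k)\le\langle\cos k\theta_x\rangle\le\P_{\pi/(2k)}(A_k)
\end{equation}
used only that the terms of \eqref{eq:expansion} are non-negative. They therefore hold whenever $\rho$ is non-decreasing and $h$ is non-decreasing on $[0,1]$. For $k=1$, the condition on $h$ can be dropped, as in \cite[Proposition 4.2]{DF}. One samples only $e^1$, from the expansion
$$
\rho(s_1+s_2)=\rho(-a_1+s_2)+\big(\rho(a_1+s_2)-\rho(-a_1+s_2)\big)\eta_1,
$$
and conditions on $|X^1|$, $X^2$ and $e^1$ in the proof of Lemma \ref{lem:signs}.

\paragraph{The constants.} In this larger class of weights, both constants in \eqref{eq:ineq} are optimal. Take a single edge from $\partial$ to $x$, and fix $0<b\le\pi/(2k)$. Let $w(1,e^{i\theta})$ approach $\ind_{|\theta|<b}$ through positive continuous even functions that are non-increasing on $[0,\pi]$ and, if $k=2$, constant on $[\frac\pi2,\pi]$. These weights belong to the class, and the ratio tends to $\sin(kb)/(kb)$. This equals $2/\pi$ at $b=\pi/(2k)$ and tends to $1$ as $b\to0$.

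\paragraph{Higher-order observables.} Lemma \ref{lem:signs} relies on two commuting reflections, and it does not address the problem, raised in \cite{DF}, of representing $\langle\cos k\theta_x\rangle$ for $k\ge3$. The proof above suggests an intermediate step.

\smallskip

\textbf{Question:} In the XY and Villain models, is the density of $k\theta_x$ non-increasing on $[0,\pi]$ for $k\ge3$?

\smallskip

If so, $\langle\cos k\theta_x\rangle$ would again lie between $2/\pi$ and $1$ times $\langle\sgn\cos k\theta_x\rangle$, and it would remain to interpret the latter geometrically.

\end{document}
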